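\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lb}{\mathtt{lb}}
\newcommand{\ub}{\mathtt{ub}}

\title{A Short Proof of Linear-Time Recognition\\ of Double-Threshold Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{double-threshold graph}, the vertices can be given real weights so that the edges are the pairs whose weight sum falls in a fixed interval. Kobayashi, Okamoto, Otachi, and Uno~[Algorithmica 2022] characterized these graphs through an auxiliary bipartite graph and deduced that they can be recognized in linear time. We give short proofs of both theorems. We rely only on two classical descriptions of bipartite permutation graphs and on the linear-time recognition of that class. The analysis of symmetric permutation diagrams is replaced by following a sign along a single walk. Permutation graph recognition and transitive orientation are replaced by a breadth-first search and a greedy rule.
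\end{abstract}


\section{Introduction}

Threshold graphs are obtained by weighting the vertices and joining the pairs whose total weight reaches a prescribed bound~\cite{Golumbic04,MahadevP95}. Bounding the total from above as well gives the \emph{double-threshold graphs}. This paper gives a simpler proof that the latter class can be recognized in $O(m+n)$ time on graphs with $n$ vertices and $m$ edges.

\paragraph{Multithreshold graphs.}
Double-threshold graphs form the second level of the hierarchy of multithreshold graphs of Jamison and Sprague~\cite{JamisonS20}. The same authors proved that they are permutation graphs and that they include all bipartite permutation graphs~\cite{JamisonS22}. Recently, Zhu and Tian~\cite{ZhuT26} characterized the connected non-bipartite ones through a detailed analysis of the breadth-first search levels from a suitable root. That characterization differs from the one treated here, and we do not use it.

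\paragraph{Pairwise compatibility graphs.}
The same class consists of the pairwise compatibility graphs whose underlying tree is a star~\cite{CalamoneriS16}. In that setting, Xiao and Nagamochi~\cite{XiaoN20} described it by vertex orderings and recognized it in $O(n^{3}m)$ time.

\paragraph{Linear-time recognition.}
The closest work is that of Kobayashi, Okamoto, Otachi, and Uno~\cite{KobayashiOOU22}, to whom Theorems~\ref{thm:char} and~\ref{thm:alg} below are due. They select a special maximum clique $M$ of a non-bipartite graph $G$ and build a bipartite graph $G'_{M}$, which is a permutation graph exactly when $G$ is a double-threshold graph. Their proof translates between weights and symmetric permutation diagrams. It obtains the symmetry from a uniqueness theorem for such diagrams~\cite{HeggernesHMV15}, and it modifies the weights in two stages until $M$ is exactly the set of vertices of middle weight. It also uses structural results from~\cite{JamisonS22,XiaoN20}. Their algorithm finds $M$ by means of the linear-time transitive orientation of McConnell and Spinrad~\cite{McConnellS99}, which rests on modular decomposition.

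\paragraph{Our simplifications.}
None of the results just listed is needed here, because of three changes.
\begin{itemize}
  \item We never construct a symmetric model. On the component containing $M$, averaging an \emph{arbitrary} unit interval model of $G'_{M}$ already gives correct weights (Lemma~\ref{lem:average}).
  \item We never move $M$ into the middle range of weights. It is enough that each vertex of $M$ is nearer to the middle than its non-neighbors, and one extremal choice achieves this (Lemma~\ref{lem:central}).
  \item We find $M$ greedily, starting from the vertices of one odd cycle (Lemma~\ref{lem:greedy}).
\end{itemize}
From~\cite{KobayashiOOU22} we keep the graph $G'_{M}$, the choice of $M$, the averaging formula (applied there to symmetric diagrams), and the idea of exchanging the weights of twins. Distinguishing non-edges whose sum is too small from those whose sum is too large goes back to~\cite{XiaoN20}, as does placing bipartite components at the two ends of the weight order. The greedy rule is modeled on the familiar degree ordering of threshold graphs~\cite{MahadevP95}.

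\paragraph{Organization of the paper.}
Section~\ref{sec:pre} contains two observations on weights and the facts that we quote. The characterization is proved in Section~\ref{sec:char}, and the algorithm follows in Section~\ref{sec:alg}.


\section{Preliminaries}
\label{sec:pre}

Graphs are finite and simple, and they need not be connected. We write $N(v)$ for the set of neighbors of $v$, and put $N[v]=N(v)\cup\{v\}$ and $\deg(v)=|N(v)|$. A \emph{non-neighbor} of $v$ is a vertex outside $N[v]$. For a set $K$, we abbreviate $(K\setminus\{u\})\cup\{v\}$ to $K-u+v$.

\subsection{Double-threshold graphs}

We call $G=(V,E)$ a \emph{double-threshold graph} if, for some $w\colon V\to\R$ and $\lb,\ub\in\R$, its edges are the pairs of distinct vertices $u,v$ with $\lb\le w(u)+w(v)\le\ub$. A \emph{representation} of $G$ is an injective function $w\colon V\to\R$ such that
\[
  uv\in E \iff |w(u)+w(v)|\le 1 \qquad\text{for all distinct } u,v\in V.
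\]
Every double-threshold graph has one. This is clear if $E=\emptyset$. Otherwise, widen $[\lb,\ub]$ slightly so that no sum is an endpoint, perturb the weights to make them distinct, and then shift and scale. If $w$ is a representation, then so is $-w$.

The inequality in the next proof also appears in~\cite{KobayashiOOU22}.

\begin{observation}
\label{obs:triangle}
Every non-bipartite double-threshold graph contains a triangle.
\end{observation}
\begin{proof}
Take a representation $w$. The weights cannot alternately rise and fall around an odd cycle, so there are edges $xy$ and $yz$ with $w(x)<w(y)<w(z)$. Then $-1\le w(x)+w(y)<w(x)+w(z)<w(y)+w(z)\le 1$, and $xz$ is an edge.
\end{proof}

Given a representation $w$, we write
\[
  v\lhd u \quad\text{if}\quad uv\notin E \text{ and } |w(v)|<|w(u)|.
\]
For distinct non-adjacent $u$ and $v$, both $w(u)+w(v)$ and $w(u)-w(v)$ are nonzero. We have $v\lhd u$ if their signs agree, and $u\lhd v$ otherwise. Part~(a) below is an instance of the fact that neighborhoods are intervals in the weight order~\cite{JamisonS22,XiaoN20}.

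\begin{observation}
\label{obs:inner}
Suppose that $v\lhd u$.
\begin{enumerate}
  \item[(a)] If $u,a,b$ form a triangle, then $a\in N(v)$.
  \item[(b)] If $t\in N(v)\setminus N(u)$, then $t\lhd u$.
\end{enumerate}
\end{observation}
\begin{proof}
Negating $w$ if necessary, assume that $w(u)+w(v)>1$. Then $w(v)<w(u)$.

(a) We have $w(b)\le 1-w(u)<w(v)$, and so
\[
  -1\le w(a)+w(b)<w(a)+w(v)<w(a)+w(u)\le 1.
\]

(b) We have $w(t)\le 1-w(v)<w(u)$. Also $w(t)+w(u)>w(t)+w(v)\ge -1$, which forces $w(t)+w(u)>1$ because $tu\notin E$. Hence $t\lhd u$.
\end{proof}

\subsection{Permutation graphs}

A \emph{permutation graph} is a graph whose edges are the pairs on which two linear orderings of its vertices disagree. The next two propositions are the only results that we use without proof.

\begin{proposition}[\cite{SpinradBS87}; \cite{HellH04,SenS94,West98}]
\label{prop:bpg}
The following conditions on a bipartite graph $B=(X,Y;F)$ are equivalent.
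\begin{enumerate}
  \item[(a)] $B$ is a permutation graph.
  \item[(b)] $X$ and $Y$ can be linearly ordered so that, whenever $x<x'$ in $X$, $y<y'$ in $Y$, and $xy,x'y'\in F$, also $xy',x'y\in F$.
  \item[(c)] There are $p\colon X\to\R$ and $q\colon Y\to\R$ such that, for $x\in X$ and $y\in Y$, we have $xy\in F$ if and only if $|p(x)+q(y)|\le 1$.
\end{enumerate}
\end{proposition}

Condition~(b) is the \emph{strong ordering} of Spinrad, Brandst\"adt, and Stewart, with the order of $Y$ reversed. Condition~(c) says that $B$ is a \emph{unit interval bigraph}, the left endpoints of the intervals being $p(x)$ and $-q(y)$.

\begin{proposition}[\cite{SpinradBS87,Sprague95}]
\label{prop:linear}
Whether a graph is a bipartite permutation graph can be decided in linear time.
\end{proposition}


\section{The characterization}
\label{sec:char}

Let $G=(V,E)$ be a graph and let $M\subseteq V$. For $u,v\in V$, we write
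\[
  u\sim v \quad\text{if}\quad uv\in E \ \text{ or }\ u=v\in M.
\]
Thus $\sim$ is adjacency in $G$ after a loop is attached to each vertex of $M$. The auxiliary graph $G'_{M}$ is the bipartite graph with sides $V$ and $\{\bar v\mid v\in V\}$ in which $u\bar v$ is an edge exactly when $u\sim v$. A maximum clique of $G$ is \emph{efficient} if no other maximum clique has a smaller sum of degrees. Neighborhoods, degrees, and distances always refer to $G$.

\begin{theorem}[\cite{KobayashiOOU22}]
\label{thm:char}
The following statements about a non-bipartite graph $G$ are equivalent.
\begin{enumerate}
  \item $G$ is a double-threshold graph.
  \item $G'_{M}$ is a bipartite permutation graph for all efficient maximum cliques $M$ of $G$.
  \item $G'_{M}$ is a bipartite permutation graph for at least one efficient maximum clique $M$ of $G$.
\end{enumerate}
\end{theorem}

The proof has three steps.
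\begin{enumerate}
  \item We turn a unit interval model of $G'_{M}$ into weights for $G$ (Lemma~\ref{lem:average}).
  \item We adapt a representation of $G$ to a given efficient maximum clique (Lemma~\ref{lem:central}).
  \item We check that sorting by the adapted weights gives a strong ordering of $G'_{M}$.
\end{enumerate}

\begin{lemma}
\label{lem:average}
Let $M$ be a clique, possibly empty, of a graph $G=(V,E)$. If $G'_{M}$ is a permutation graph, then $G$ is a double-threshold graph.
\end{lemma}
\begin{proof}
Proposition~\ref{prop:bpg}(c) gives $p,q\colon V\to\R$ such that $s(u,v):=p(u)+q(v)$ satisfies
\[
  u\sim v \iff |s(u,v)|\le 1 \qquad\text{for all } u,v\in V, \text{ equal or not.}
\]
Note that
\begin{equation}
  s(u,u)+s(v,v)=s(u,v)+s(v,u). \label{eq:sum}
\end{equation}
Let $U$ be the vertex set of the component of $G$ containing $M$, with $U=\emptyset$ if $M=\emptyset$. We use the bounds $-1$ and $1$, and put $w(v)=s(v,v)/2$ for $v\in U$. By~\eqref{eq:sum}, $w(u)+w(v)$ is the average of $s(u,v)$ and $s(v,u)$, so it lies in $[-1,1]$ for adjacent $u,v\in U$. For distinct non-adjacent $u,v\in U$, both terms lie outside $[-1,1]$, and it suffices to show that they have the same sign.

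Fix $c\in M$, and let $d$ denote the distance from $c$. Name the two vertices so that $d(v)\le d(u)$ and $u\notin M$. This is possible: either the farther one has distance at least $2$ and so is outside the clique $M$, or both have distance $1$ and at most one is in $M$. Follow a shortest path from $v$ to $c$, use the loop at $c$ if $d(u)+d(v)$ is odd, and follow a shortest path from $c$ to $u$. This gives a walk of even length,
\[
  v=x_{0}\sim x_{1}\sim\dots\sim x_{2k}=u .
\]
We have $u\not\sim x_{2i}$ for all $i$. For $i=0$ and $i=k$ this holds by assumption, and for $0<i<k$ it holds because $d(x_{2i})\le d(u)-2$. So all the numbers $s(u,x_{2i})$ lie outside $[-1,1]$. Consecutive ones satisfy
\[
  |s(u,x_{2i})-s(u,x_{2i+2})| = |s(x_{2i+1},x_{2i})-s(x_{2i+1},x_{2i+2})| \le 2,
\]
and therefore have the same sign. Hence $s(u,v)$ has the sign of $s(u,u)$. Exchanging the two arguments of $s$ throughout shows that $s(v,u)$ has that sign too, as required.

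It remains to weight $V\setminus U$. Every vertex there has $|s(v,v)|>1$. Let $X$ consist of those with $s(v,v)>1$, and $Y$ of those with $s(v,v)<-1$. Both sets are independent by~\eqref{eq:sum}. Put $w(x)=p(x)+T$ for $x\in X$ and $w(y)=q(y)-T$ for $y\in Y$, so that $w(x)+w(y)=s(x,y)$. For large $T$, the pairs within $X$, within $Y$, and between $U$ and $X\cup Y$ all have sums outside $[-1,1]$, as they should.
\end{proof}

For the converse we choose the representation to suit the clique.

\begin{lemma}
\label{lem:central}
Let $M$ be an efficient maximum clique of a non-bipartite double-threshold graph $G$. Then $G$ has a representation $w$ such that
\begin{enumerate}
  \item[(a)] $u\lhd v$ whenever $u\in M$ and $v$ is a non-neighbor of $u$, and
  \item[(b)] $|w(v)|>1/2$ whenever $v\notin M$.
\end{enumerate}
In particular, $G-M$ is bipartite.
\end{lemma}
\begin{proof}
Take any representation. Among the finitely many representations with the same set of values, let $w$ minimize $\sum_{u\in M}|w(u)|$.

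If (a) fails, then $v\lhd u$ for some $u\in M$ and $v\notin M$. We have $|M|\ge 3$ by Observation~\ref{obs:triangle}, so Observation~\ref{obs:inner}(a) shows that every vertex $t\lhd u$ is adjacent to all of $M\setminus\{u\}$. In particular, $M-u+v$ is a maximum clique. A vertex $t\in N(v)\setminus N(u)$ would satisfy $t\lhd u$ by Observation~\ref{obs:inner}(b), and so would enlarge this clique. Thus $N(v)\subseteq N(u)$. Since $M$ is efficient, $\deg(v)\ge\deg(u)$, and hence $N(v)=N(u)$. Exchanging the weights of $u$ and $v$ now gives a representation that contradicts the choice of $w$.

For (b), a vertex $v\notin M$ has a non-neighbor $u\in M$, and (a) gives $1<|w(u)+w(v)|<2|w(v)|$. By (b), the sign of $w$ is a proper $2$-coloring of $G-M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Clearly 2 implies 3, and 3 implies 1 by Lemma~\ref{lem:average}. To see that 1 implies 2, let $M$ be an efficient maximum clique and take $w$ from Lemma~\ref{lem:central}. We order both sides of $G'_{M}$ by $w$ and verify Proposition~\ref{prop:bpg}(b). Let
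\[
  w(x)<w(x'),\qquad w(y)<w(y'),\qquad x\sim y,\qquad x'\sim y'.
\]
As $\sim$ is symmetric, it is enough to prove that $x\sim y'$. Suppose not. Then $|w(x)+w(y')|>1$, by the definition of a representation if $x\ne y'$, and by Lemma~\ref{lem:central}(b) if $x=y'$.

If $w(x)+w(y')>1$, then $w(x')+w(y')>1$, so $x'\sim y'$ can only mean $x'=y'\in M$. Now $w(x')+w(x)$ and $w(x')-w(x)$ are both positive, and so $x\lhd x'$.

If $w(x)+w(y')<-1$, then $w(x)+w(y)<-1$, so $x=y\in M$. Now $w(y)+w(y')$ and $w(y)-w(y')$ are both negative, and so $y'\lhd y$.

Both cases contradict Lemma~\ref{lem:central}(a).
\end{proof}


\section{Linear-time recognition algorithm}
\label{sec:alg}

\begin{theorem}[\cite{KobayashiOOU22}]
\label{thm:alg}
Whether a graph with $n$ vertices and $m$ edges is a double-threshold graph can be decided in $O(m+n)$ time.
\end{theorem}

Lemma~\ref{lem:average} holds for every clique, so the clique we compute has to be an efficient maximum clique only when the input is a double-threshold graph. For a vertex $c$, we grow a clique $Q_{c}$ as follows.
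\begin{quote}
Start with $Q=\{c\}$, and call a vertex a \emph{candidate} if it is adjacent to all of $Q$. While there are candidates, add to $Q$ a candidate $v$ with the largest value of $|N(v)\cap N(c)|$, choosing among these one of smallest degree.
\end{quote}

\begin{lemma}
\label{lem:greedy}
Let $G$ be a non-bipartite double-threshold graph. If $c$ lies in an efficient maximum clique of $G$, then $Q_{c}$ is an efficient maximum clique.
\end{lemma}
\begin{proof}
Since $Q_{c}$ is a maximal clique, it suffices to show that $Q$ always lies in some efficient maximum clique. This is true at the start. Suppose that $Q$ lies in such a clique $M$, and that the next vertex added is $v\notin M$. Then $v$ has a non-neighbor $u\in M$. As $u\notin Q$, it is a candidate too.

In the representation that Lemma~\ref{lem:central} gives for $M$, we have $u\lhd v$. Every vertex of $N(v)\cap N(c)$ forms a triangle with $v$ and $c$, so Observation~\ref{obs:inner}(a) yields
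\[
  N(v)\cap N(c)\subseteq N(u)\cap N(c).
\]
Since $v$ was chosen rather than $u$, these sets are equal and $\deg(v)\le\deg(u)$. Thus $v$ is adjacent to all of $M\setminus\{u,c\}$, as well as to $c$. It follows that $M-u+v$ is an efficient maximum clique containing $Q\cup\{v\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The algorithm has three steps.
\begin{enumerate}
  \item Run a breadth-first search in each component of the input $G$. If no edge joins two vertices of the same level, then $G$ is bipartite; set $M=\emptyset$ and go to Step~3.
  \item Take an edge within a level. With the tree paths from its ends to their lowest common ancestor, it forms an odd cycle $C$. Compute $Q_{c}$ for each vertex $c$ of $C$. Among the largest of these cliques, let $M$ be one with the smallest sum of degrees.
  \item Accept if and only if $G'_{M}$ is a bipartite permutation graph.
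\end{enumerate}

\emph{Correctness.}
The set $M$ is always a clique, so every accepted graph is a double-threshold graph by Lemma~\ref{lem:average}. Conversely, let $G$ be a double-threshold graph. If $G$ is bipartite, then the restrictions of a representation to its two sides satisfy Proposition~\ref{prop:bpg}(c). Hence $G$ is a permutation graph, and so is $G'_{\emptyset}$, which consists of two disjoint copies of $G$. If $G$ is not bipartite, then the odd cycle $C$ meets every efficient maximum clique, by the last assertion of Lemma~\ref{lem:central}. By Lemma~\ref{lem:greedy}, one of the cliques $Q_{c}$ is an efficient maximum clique, and therefore so is $M$. Theorem~\ref{thm:char} shows that $G$ is accepted.

\emph{Running time.}
Step~1 takes linear time. So does Step~3 by Proposition~\ref{prop:linear}, as $G'_{M}$ has $2n$ vertices and at most $2m+n$ edges.

To compute $Q_{c}$, mark $N(c)$ and scan the adjacency list of each $v\in N(c)$ to find $|N(v)\cap N(c)|$. In each round, scan the list of candidates to select $v$, and then intersect the list with $N(v)$ by marking $N(v)$. Marks are erased after use. The list is never longer than the degree of the vertex last put into $Q$, so $Q_{c}$ is found in $O(\sum_{v\in N[c]}\deg(v))$ time.

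Finally, $C$ has at most two vertices in each level, and each set $N[v]$ lies within three consecutive levels. Hence $|N[v]\cap V(C)|\le 6$ for every vertex $v$, and
\[
  \sum_{c\in V(C)}\ \sum_{v\in N[c]}\deg(v)\ \le\ 6\sum_{v\in V(G)}\deg(v)\ =\ 12m .
\]
So Step~2 takes linear time as well.
\end{proof}


\section{Conclusion}

We have derived the characterization and the linear-time recognition of double-threshold graphs directly from basic facts on bipartite permutation graphs. Apart from one test of membership in that class, the algorithm uses only breadth-first search and counts of common neighbors. Kobayashi et al.~\cite{KobayashiOOU22} ask for the minimal forbidden induced subgraphs of the class. A related question is whether an obstruction in $G'_{M}$ can be converted, in linear time, into such a subgraph of $G$.


\end{document}
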